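\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Span}[1]{\langle\, #1 \,\rangle}
\newcommand{\Order}[1]{\lvert #1 \rvert}
\newcommand{\Norm}[1]{\lVert #1 \rVert}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\wt}{wt}

\renewcommand{\theta}{\vartheta}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Assu}{Cryptographic Assumptions}

\begin{document}


\title[Key schedules and cipher groups]
{The group generated by an AES-like cipher with its key schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With independent round keys, an AES-like cipher is known to generate the
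alternating group. We prove that it still does so with a key schedule, for
almost all round constants. If a few consecutive round keys determine the
key, then two keys and polynomially many rounds suffice. For large S-boxes,
a good mixing layer and equidistributed round keys, a number of rounds
independent of the block length suffices. Both results come from showing
that encryptions under different keys are jointly almost $t$-wise
independent.
\end{abstract}

\maketitle

\section{Introduction}

The study of the group generated by the encryption functions of a block
cipher goes back to Coppersmith and Grossman~\cite{CG}. Kaliski, Rivest and
Sherman~\cite{KRS} explained how a small group can be turned into an attack,
and asked how large the group of DES is. Campbell and Wiener~\cite{CW} gave
a lower bound for its order.

What has been determined since is an overgroup, obtained by letting the
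round keys vary independently. Wernsdorf proved that this is the alternating
group for DES~\cite{W1} and for AES~\cite{W2}. Caranti, Dalla Volta and
Sala~\cite{CDS} did so for a general class of AES-like ciphers, and remarked
that they knew of no work taking the key schedule into account. The
distinction matters: Calderini~\cite{Cal1} showed that the round functions
may generate the alternating group while the encryption functions generate
an imprimitive one. The closest positive result we know is also due to
Calderini~\cite{Cal2}. It gives primitivity when the key schedule allows
three consecutive round keys to be chosen freely, or freely within
hyperplanes, while the others stay fixed. This requires a key about three
times as long as the block. Aragona, Civino and Dalla Volta~\cite{ACD}
proved the primitivity of a different group, associated with the AES-128 key
schedule alone.

Independent round keys are also assumed in the work on $t$-wise independence
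begun by Liu, Tessaro and Vaikuntanathan~\cite{LTV}; see~\cite{BLS} for
$t=2$, and~\cite{LPTV} for larger $t$ and random S-boxes.

In this paper we determine the group of the cipher itself, for almost all
round constants. The S-boxes, the mixing layer and the key schedule are fixed
first. The constants are then drawn once, and are shared by all keys. This
model was used by Kranz, Leander and Wiemer~\cite{KLW} to study linear biases
under linear key schedules. We prove that, under the assumptions
of~\cite{CDS}, any two given encryption functions almost always generate the
alternating group after polynomially many rounds. This is an analogue of
Dixon's theorem~\cite{Dix}. The key schedule need not be linear or complicated
in any way, and it may well repeat the same round key throughout. For wide
trail ciphers with large S-boxes we prove that a bounded number of rounds
makes the group of the cipher alternating. We also show that a key of nearly
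the least possible length gives almost $t$-wise independence.

These results are asymptotic. They do not decide the group of the
standardized AES, which has one particular set of constants and at most
fourteen rounds.

The main step is a spectral gap for a random walk on a product of alternating
groups, one for each key. Passing from a product of projections to an almost
invariant vector, and then to elementary gates, is the strategy used by Chen
et al.~\cite{Chen} for random circuits, building on Kassabov~\cite{Kas2}.
Here the only random operations are translations common to all keys, and the
gates, including those controlled by the key, have to be extracted from the
fixed rounds.

\section{Preliminaries}\label{sec:prelim}

We follow the setting of~\cite{CDS}, and compose maps from left to right. The
message space is $V=\GF(2)^d$, of order $N=2^d$. It is decomposed as
\[
 V=V_1\oplus\dots\oplus V_n,
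\]
where $n\ge2$ and each $V_i$ has dimension $m\ge4$. We fix a basis
$e_1,\dots,e_d$ adapted to this decomposition. A linear form on a summand is
extended by zero on the other summands. A \emph{wall} is a sum of some of the
$V_i$, other than $0$ and $V$. We write $\sigma_v$ for the translation by
$v$, and $T$ and $T_i$ for the translation groups of $V$ and $V_i$.

The keyless round is $\rho=\gamma\lambda$. Here $\gamma$ applies a
permutation $\gamma_i$, the \emph{S-box}, to each $V_i$, and
$\lambda\in\GL(V)$. The maps $\sigma_v$, $\gamma$ and $\lambda$ are all even.

A \emph{key schedule} consists of a finite set $K$ of at least two keys, and
arbitrary functions $\kappa_0,\dots,\kappa_r:K\to V$. We say that it has
\emph{span} $w$ if any $w$ consecutive values
$\kappa_{j+1}(k),\dots,\kappa_{j+w}(k)$ determine $k$. Given \emph{round
constants} $c_0,\dots,c_r\in V$, the encryption functions are
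\[
 E_k=\sigma_{\kappa_0(k)+c_0}\,\rho\,\sigma_{\kappa_1(k)+c_1}\cdots
 \rho\,\sigma_{\kappa_r(k)+c_r},
\]
and the group of the cipher is $G=\Span{E_k:k\in K}$. Unless otherwise
stated, probabilities refer to a uniform choice of $(c_0,\dots,c_r)$. The
letter $C$ denotes a large constant that depends only on $m$, and may change
from one occurrence to the next.

\begin{Assu}\leavevmode
\begin{enumerate}
\item\label{A:box} For each $i$, the groups $T_i$ and
  $\gamma_iT_i\gamma_i^{-1}$ generate $\Alt(V_i)$.
\item\label{A:wall} There is no wall $U$ such that $U\lambda$ and
  $U\lambda^{-1}$ are both walls.
\end{enumerate}
\end{Assu}

Our main result is the following.

\begin{theorem}\label{th:main}
Suppose the Cryptographic Assumptions hold, and the key schedule has span
$w$. Let $k\ne k'$ be two keys. If $r\ge Cw^5d^{10}$, then
\[
 \Span{E_k,E_{k'}}=G=\Alt(V)
\]
with probability at least $1-Cd^{10}/N$.
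\end{theorem}

For the second result, let the \emph{weight} $\wt$ of a vector or a linear
form be the number of its nonzero components in the decomposition of $V$. The
two \emph{branch numbers} of $\lambda$ are the minima of
$\wt(x)+\wt(x\lambda)$ over nonzero vectors, and of
$\wt(\psi)+\wt(\lambda\psi)$ over nonzero forms. An S-box is
\emph{differentially $\Delta$-uniform} if
$(x+a)\gamma_i+x\gamma_i=b$ has at most $\Delta$ solutions whenever $a\ne0$.

\begin{theorem}\label{th:wide}
Suppose that Assumption~\eqref{A:box} holds, and that
\begin{enumerate}
\item[(a)] $m\ge32$, and the S-boxes are differentially $2^{m/2}$-uniform;
\item[(b)] both branch numbers of $\lambda$ are at least $3n/4$;
\item[(c)] each $\kappa_j$ takes all values in $V$ equally often.
\end{enumerate}
If $r\ge C$, then $G=\Alt(V)$ with probability at least $1-C/N$.
\end{theorem}

Let $K'\subseteq K$ and $t\le N-2$. We call the cipher
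\emph{$(t,\epsilon)$-ideal on $K'$} if every system of at most $t$ equations
$x_aE_{k_a}=y_a$, with $k_a\in K'$, holds with probability between
$(1-\epsilon)p$ and $(1+\epsilon)p$. Here $p$ is the probability the system
would have if the $E_k$ were independent uniform permutations of $V$.
Theorem~\ref{th:main} rests on

\begin{theorem}\label{th:ideal}
Suppose the Cryptographic Assumptions hold, and the key schedule has span
$w$. Let $1\le t\le N-2$ and $0<\epsilon<1$. If
\[
 r\ge Cw^5d^8\bigl(td+\log(1/\epsilon)\bigr),
\]
then the cipher is $(t,\epsilon)$-ideal on $K$.
\end{theorem}

It has the following consequence for a cipher with fixed constants, in which
only the key is random.

\begin{theorem}\label{th:short}
Suppose the Cryptographic Assumptions hold, and the key schedule has span
$w$. Let $t\ge1$ and $0<\eta<1$ satisfy
\[
 4t^2d\le N-2,\quad \Order{K}\ge Ctd\,\eta^{-2}N^t,\quad
 r\ge Cw^5d^9t\bigl(td+\log(1/\eta)\bigr).
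\]
Then all but a fraction $2N^{-2t}$ of the choices of round constants have the
following property. For any two $t$-tuples $x,y$ of distinct messages, the
proportion of keys with $xE_k=y$ is within a factor $1\pm\eta$ of
$(N-t)!/N!$.
\end{theorem}

The conclusion forces $\Order{K}\ge N!/(N-t)!$, so the key length is optimal
up to $O(\log(td/\eta))$ bits.

We now compare our hypotheses with those of~\cite{CDS}, which AES satisfies.
Assumption~\eqref{A:wall} is their third assumption.
Assumption~\eqref{A:box} follows from their first two. These say that
$\gamma_i$ is an involution fixing $0$, and that the following hold for some
$1\le e<m/2$. For $a\ne0$, the image of
$x\mapsto(x+a)\gamma_i+x\gamma_i$ has more than $2^{m-e-1}$ elements, and is
not a coset of a subspace. No proper subspace of codimension at most $2e$ is
$\gamma_i$-invariant. (This rules out $m=3$, as $\gamma_i$ fixes some nonzero
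vector.)

To see the implication, let $L=\Span{T_i,\gamma_i}$. If $\gamma_i$ takes
differences in a nonzero subspace $W$ to differences in a subspace $W'$, then
$\dim W'\ge m-e>m/2$. A block system would give $W=W'$ invariant, so $L$ is
primitive. We go through the three cases of~\cite[Section~4]{CDS}. In the
affine case, the argument of~\cite[Section~5]{CDS} makes one of the above
images a coset. In the product case, that of~\cite[Section~6]{CDS} gives
$W,W'$ of dimension at most $m/2$. In the almost simple case the socle is
$\Alt(V_i)$ or $\PSL(2,p)$, with $p=2^m-1$ prime, and the latter is
impossible because $\PGL(2,p)$ has no elementary abelian subgroup of order
$8$. So $L\ge\Alt(V_i)$, and its normal subgroup
$\Span{T_i,\gamma_iT_i\gamma_i}$ is $\Alt(V_i)$.

The key schedule of AES, continued for any number of rounds, satisfies~(c).
It has span $1$ for AES-128, and span $2$ for AES-192 and AES-256. Inversion
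in $\GF(2^m)$, for even $m\ge32$, satisfies Assumption~\eqref{A:box} and~(a),
for the reasons given for $m=8$ in~\cite[Section~2]{CDS}. Condition~(b) holds
for MDS layers, and also for almost every $\lambda$ when $m\ge32$. Indeed,
fewer than $4^nN^{3/4}$ pairs of vectors have total weight less than $3n/4$,
and a random $\lambda$ matches a given nonzero pair with probability at most
$1/(N-1)$. The same count applies to forms.

\section{Gates}\label{sec:gates}

We treat all keys at once, by working in the group
\[
 \Gamma=\Alt(V)^K,
\]
which acts on $V\times K$. We identify $\Alt(V)$ with the diagonal subgroup.
Let $u\in V$, and let $F:V\times K\to\GF(2)$ be invariant under translation
by $u$. We write $\tau(F,u)$ for the involution
$(x,k)\mapsto(x+F(x,k)u,k)$. It lies in $\Gamma$ if $F$ is invariant under a
plane containing $u$, as will always be the case. If $F$ is invariant under
$u$ and $u'$, and $F'$ is invariant under $u'$, a direct computation gives
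\begin{equation}\label{eq:comm}
 \bigl(\tau(F,u)\,\tau(F',u')\bigr)^2=\tau(F\cdot\partial_uF',u'),
\end{equation}
where $\partial_uF'(x,k)=F'(x+u,k)+F'(x,k)$.

Let $\xi$ be a vector in a unitary representation of $\Gamma$. The
\emph{length} of $g\in\Gamma$ at $\xi$ is $\Order{g}_\xi=\Norm{\xi g-\xi}$.
The length of a subset is the greatest length of its elements. We have
\[
 \Order{gh}_\xi\le\Order{g}_\xi+\Order{h}_\xi,\qquad
 \Order{g^{-1}}_\xi=\Order{g}_\xi,\qquad
 \Order{g}_{\xi h}=\Order{hgh^{-1}}_\xi.
\]

Let $Z$ be a set of functions $K\to\GF(2)$. Let $\Gamma_Z$ consist of the
elements of $\Gamma$ whose $k$-th component depends only on the values
$z(k)$, for $z\in Z$. The \emph{$Z$-gates} are the maps $\tau(1,e_a)$ and
$\tau(yx_b,e_a)$. Here $a\ne b$, and $y$ is either $1$, or a coordinate $x_l$
with $l\ne a,b$, or an element of $Z$.

\begin{lemma}\label{lem:gates}
If all $Z$-gates have length at most $\delta$ at $\xi$, then $\Gamma_Z$ has
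length at most $Cd\sqrt{d+\Order{Z}}\,\delta$ at $\xi$.
\end{lemma}

The first half of the proof is the argument for relative property~(T) of
Burger~\cite{Bur}, Shalom~\cite{Sha} and Kassabov~\cite{Kas1}, which is short
in our case.

\begin{proof}
Fix $a\ne b$. Let $y_1,\dots,y_p$ be the elements of $Z$ together with the
$x_l$, for $l\ne a,b$. Let $R$ be the ring of all $\GF(2)$-valued functions
of the $y_i$. The maps $\tau(F_1,e_a)\tau(F_2,e_b)$, for $F_1,F_2\in R$, form
an abelian group $A\cong R^2$. We claim that $A$ has length at most
$C\sqrt p\,\delta$.

The characters of $A$ correspond to pairs $(\chi_1,\chi_2)$ of additive maps
$R\to\GF(2)$. For a set $S$ of characters, let $\Norm{S}$ be the norm of the
projection of $\xi$ on the corresponding eigenspaces. Write
$(y\chi)(F)=\chi(yF)$. The gate $\tau(yx_b,e_a)$ normalizes $A$, and permutes
the eigenspaces according to
\begin{equation}\label{eq:dual}
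 (\chi_1,\chi_2)\mapsto(\chi_1,\chi_2+y\chi_1).
\end{equation}
Thus~\eqref{eq:dual} changes $\Norm{S}$ by at most $\delta$. By the triangle
inequality in $\mathbb R^p$, if an injection $S\to S'$ is pieced together
from $p$ such maps, then $\Norm{S}\le\Norm{S'}+\sqrt p\,\delta$. The same
holds with the roles of $\chi_1$ and $\chi_2$ exchanged.

Let $\nu(\chi)$ be the least degree of a monomial in the $y_i$ on which
$\chi$ does not vanish, with $\nu(0)=\infty$. If $0<\nu(\chi)<\infty$, we may
choose $y(\chi)$ among the $y_i$ with $\nu(y(\chi)\chi)=\nu(\chi)-1$. Put
$\nu_i=\nu(\chi_i)$. Let $D$ be the set of characters with
$\min(\nu_1,\nu_2)=0$. Divide the remaining nontrivial characters into sets
$S_1$, $S_2$, $S_0$, according as $\nu_1<\nu_2$, $\nu_2<\nu_1$ or
$\nu_1=\nu_2$.

The gates $\tau(1,e_a)$ and $\tau(1,e_b)$ give $\Norm{D}\le\delta$. Suppose,
by symmetry, that $\Norm{S_1}\ge\Norm{S_2}$. With $y=1$, the
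map~\eqref{eq:dual} sends $S_1$ into $S_0$. With $y=y(\chi_1)$, it sends
$S_1\cup S_0$ injectively into $S_2\cup D$. Hence
\[
 \frac{2\Norm{S_1}-\delta}{\sqrt2}
 \le\frac{\Norm{S_1}+\Norm{S_0}}{\sqrt2}
 \le\Norm{S_1\cup S_0}
 \le\Norm{S_1}+(1+\sqrt p)\delta.
\]
It follows that $\Norm{S_1}$, and then $\Norm{S_0}$ and $\Norm{S_2}$, are at
most $C\sqrt p\,\delta$. So $\xi$ is within $C\sqrt p\,\delta$ of a vector
fixed by $A$, and the claim follows.

We now use two factorization theorems. By Selinger~\cite{Sel}, for $d\ge4$
every even permutation of $\GF(2)^d$ is a product of at most nine
permutations, each acting only on the first $d-1$ or only on the last $d-1$
coordinates. By Bene\v s~\cite{Ben}, every permutation of $\GF(2)^{d-1}$ is a
product of $2d-3$ maps, each adding to one coordinate a function of the
others. The coordinates modified are, in order, $1,2,\dots,d-1,\dots,2,1$.
After inserting trivial factors, we obtain a factorization whose pattern does
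not depend on the permutation. Applying it for each value of
$(z(k))_{z\in Z}$, we write any element of $\Gamma_Z$ as a product of at most
$Cd$ elements of the groups $A$ above.
\end{proof}

\section{Links between S-boxes}\label{sec:links}

In this section we obtain the gates that do not depend on the key. Let
\[
 H=\Alt(V_1)\times\dots\times\Alt(V_n).
\]
As $\gamma$ normalizes $H$, the length of $H$ is the same at $\xi$ and at
$\xi\gamma$.

\begin{lemma}\label{lem:links}
Suppose Assumption~\eqref{A:wall} holds. Let $s,s'\in\Gamma$ be elements
whose components are translations. Suppose $H$ has length at most $\delta$ at
each of
\[
 \xi_-,\qquad \xi=\xi_-\rho s,\qquad \xi_+=\xi\rho s'.
\]
Then all $\emptyset$-gates have length at most $Cn\delta$ at $\xi$.
\end{lemma}

\begin{proof}
Let $(\mu,\zeta,\alpha)$ be either $(\lambda,\xi,\lambda s)$ or
$(\lambda^{-1},\xi\gamma,(\lambda s')^{-1})$. Then $\zeta\alpha^{-1}$ is
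$\xi_-\gamma$ or $\xi_+$, so both $H$ and $\alpha^{-1}H\alpha$ have length at
most $\delta$ at $\zeta$. The components of $\alpha$ are affine maps with
linear part $\mu$. Put $W_l=V_l\mu$, so that $V=W_1\oplus\dots\oplus W_n$.

For $i\ne j$, we say there is a \emph{link} $i\to j$ if, for one of the two
choices of $\mu$ and some $l$, the projection of $V_i$ on $W_l$ and that of
$W_l$ on $V_j$ are both nonzero. The directed graph of links is strongly
connected. Otherwise, let $U$ be the wall given by a nonempty proper set of
indices that no link leaves. Every $W_l$ on which $U$ projects nontrivially
is contained in $U$. So $U$ is a sum of some of the $W_l$, and $U\mu^{-1}$ is
a wall for both choices of $\mu$. This contradicts
Assumption~\eqref{A:wall}.

Consider a link $i\to j$. Choose $v\in V_i$ with nonzero $W_l$-component.
Choose $v'\in W_l$, different from this component, with nonzero
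$V_j$-component. There is a form $\psi$ on $W_l$, extended by zero on the
other $W_{l'}$, such that $\psi(v)=1$ and $\psi(v')=0$. Conjugating a
transvection of $V_l$ by $\alpha$, we find that $\alpha^{-1}H\alpha$ contains
$\tau(\psi+z,v')$, for some function $z$ of the key. Choose a nonzero form
$f$ on $V_i$ with $f(v)=f(v')=0$. Then $\tau(f,v)\in H$,
and~\eqref{eq:comm} gives
\[
 \bigl(\tau(f,v)\,\tau(\psi+z,v')\bigr)^2=\tau(f,v').
\]
Note that the key has disappeared. Next choose a form $f'$ on $V_j$ with
$f'(v')=1$, and $0\ne u\in V_j$ with $f'(u)=0$. Then $\tau(f',u)\in H$, and
\[
 \bigl(\tau(f,v')\,\tau(f',u)\bigr)^2=\tau(f,u).
\]
Thus $\tau(f,u)$ has length at most $10\delta$ at $\zeta$.

Let $H_{ij}\cong\Alt(V_j)^{V_i}$ be the group of maps that apply to the
$j$-th component an even permutation depending on the $i$-th component. It is
generated by the $H$-conjugates of $\tau(f,u)$. In fact, as $\Alt(V_j)$ is
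simple, these conjugates generate all maps that apply a given element of
$\Alt(V_j)$ exactly when the $i$-th component lies in a given set of size
$2^{m-1}$. Commutators allow us to intersect such sets, and so to reach
single points. The order of $H_{ij}$ depends only on $m$, so $H_{ij}$ has
length at most $C\delta$ at $\zeta$. Since $\gamma$ normalizes $H_{ij}$, the
same bound holds at $\xi$. From now on all lengths are taken at $\xi$.

Let $i\ne j$ be arbitrary, and let $i\to i_1\to\dots\to i_p=j$ be a shortest
path. Take a form $f$ on $V_i$ and nonzero vectors $u_a\in V_{i_a}$. Choose
forms $f_a$ on $V_{i_a}$ with $f_a(u_a)=1$. Conjugation by
$\tau(f_a,u_{a+1})\in H_{i_ai_{a+1}}$ takes $\tau(f,u_1+\dots+u_a)$ to
$\tau(f,u_1+\dots+u_{a+1})$. So all these maps have length at most
$Cn\delta$. The same then holds for $\tau(f,u_p)$, which is a product of at
most two of them.

This deals with the gates $\tau(x_b,e_a)$ between different summands. Those
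within a summand lie in $H$, as do the $\tau(1,e_a)$. A transposition of two
coordinates is a product of three gates $\tau(x_b,e_a)$. Finally, each
$\tau(x_lx_b,e_a)$ is conjugate to $\tau(x_2x_3,e_1)$ by a product of at most
three such transpositions, and $\tau(x_2x_3,e_1)\in H$ because $m\ge4$.
\end{proof}

\section{Independence}\label{sec:gap}

In this section we prove Theorem~\ref{th:ideal}. Let
$s_j=(\sigma_{\kappa_j(k)})_{k\in K}$ and $E=(E_k)_{k\in K}$, regarded as
elements of $\Gamma$. In a unitary representation of $\Gamma$, let $P$ be the
average of the elements of $T$, that is, the orthogonal projection on the
vectors fixed by $T$. The mean of $E$ over the round constants is
\begin{equation}\label{eq:mean}
 s_0P\,\rho s_1P\,\rho s_2P\cdots\rho s_rP.
\end{equation}

\begin{theorem}\label{th:gap}
Suppose the Cryptographic Assumptions hold, and the key schedule has span
$w$. In every unitary representation of $\Gamma$ without nonzero fixed
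vectors, the operator~\eqref{eq:mean} has norm at most
\[
 \exp\left(-\frac{\lfloor r/(w+3)\rfloor}{Cw^4d^8}\right).
\]
\end{theorem}

\begin{proof}
Put $L=w+3$. As $P^2=P$, it is enough to bound the norm of a block of $L$
consecutive rounds. After renumbering, this is
$B=P\rho s_1P\cdots\rho s_LP$. Let $\xi$ be a unit vector, and write
$\Norm{\xi B}^2=1-\beta$. We have to show that $\beta\ge1/(Cw^4d^8)$.

Let $g_j=\rho s_1\cdots\rho s_j$, with $g_0=1$. Put $\xi_j=\xi g_j$ and
$P_j=g_jPg_j^{-1}$, so that $B=P_0P_1\cdots P_Lg_L$. By Pythagoras' theorem,
the squared distances between successive terms of
$\xi,\ \xi P_0,\ \xi P_0P_1,\ \dots$ add up to $\beta$. Thus each term is
within $\sqrt{(L+1)\beta}$ of $\xi$. Since $\xi P_0\cdots P_jg_j$ is fixed by
$T$, the group $T$ has length at most
\[
 \delta=2\sqrt{(L+1)\beta}
\]
at each of $\xi_0,\dots,\xi_L$.

Now $\lambda s_{j+1}$ normalizes $T$, so the length of $T$ at $\xi_{j+1}$ is
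that of $\gamma T\gamma^{-1}$ at $\xi_j$. By Assumption~\eqref{A:box}, every
element of $\Alt(V_i)$ is a product of at most $C$ factors, taken alternately
from $T_i$ and $\gamma_iT_i\gamma_i^{-1}$. These factorizations can be
carried out in all summands simultaneously. So $H$ has length at most
$C\delta$ at $\xi_0,\dots,\xi_{L-1}$. By Lemma~\ref{lem:links}, and
Lemma~\ref{lem:gates} with $Z=\emptyset$, the diagonal group $\Alt(V)$ has
length at most
\[
 D=Cd^{5/2}\delta
\]
at each of $\xi_1,\dots,\xi_{w+1}$.

We next recover the round keys. Let $2\le j\le w+1$. Since
$\xi_js_j=\xi_{j-1}\rho$ and $\rho\in\Alt(V)$, the group $s_j\Alt(V)s_j$ also
has length at most $D$ at $\xi_j$. For $\alpha\in\GL(V)$ we have
\begin{equation}\label{eq:key}
 s_j\alpha^{-1}s_j\alpha=\bigl(\sigma_{\kappa_j(k)(1+\alpha)}\bigr)_{k\in K},
\end{equation}
and this element has length at most $2D$ at $\xi_j$. Choose $\alpha$ so that
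$1+\alpha$ is invertible too, for instance multiplication by an element of
$\GF(2^d)$ other than $0$ and $1$. The product of the
elements~\eqref{eq:key} for $\alpha$ and for $1+\alpha$ is $s_j$. Therefore
\[
 \Order{s_j}_{\xi_j}\le4D,\qquad
 \Norm{\xi_j-\xi_{j-1}}=\Order{s_j\rho^{-1}}_{\xi_j}\le5D.
\]
The vectors $\xi_2,\dots,\xi_{w+1}$ are thus close to each other, and all of
$s_2,\dots,s_{w+1}$ have length at most $10wD$ at the single vector $\xi_2$.

Let $Z$ be the set of coordinates of $\kappa_2,\dots,\kappa_{w+1}$. Let $z$
be the $l$-th coordinate of $\kappa_j$, let $a\ne b$, and choose
$h\ne a,b,l$. For $\alpha=\tau(x_l,e_h)$, the element~\eqref{eq:key} is
$\tau(z,e_h)$. By~\eqref{eq:comm},
\[
 \bigl(\tau(z,e_h)\,\tau(x_hx_b,e_a)\bigr)^2=\tau(zx_b,e_a).
\]
So all $Z$-gates have length at most $CwD$ at $\xi_2$. As the key schedule
has span $w$, we have $\Gamma_Z=\Gamma$. By Lemma~\ref{lem:gates}, $\Gamma$
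has length at most
\[
 Cd\sqrt{(w+1)d}\;wD\le Cw^2d^4\sqrt\beta
\]
at $\xi_2$. On the other hand this length is at least $1$, because the
average of $\xi_2g$ over $g\in\Gamma$ is a fixed vector, and hence zero. The
required bound on $\beta$ follows.
\end{proof}

To deduce Theorem~\ref{th:ideal}, fix keys $k_1,\dots,k_t$, not necessarily
distinct, and let
\begin{equation}\label{eq:X}
 X=\{\,x\in V^t: x_a\ne x_b\text{ whenever }a\ne b\text{ and }k_a=k_b\,\}.
\end{equation}
The group $\Gamma$ acts on $X$, through its $k_a$-th component in the $a$-th
place. The action is transitive, as $t\le N-2$. Apply Theorem~\ref{th:gap} to
the orthogonal complement of the constants in $\ell^2(X)$. We find that for
$x,y\in X$ the probability of $xE=y$ differs from $1/\Order{X}$ by at most
$\exp(-r/(Cw^5d^8))$. Since $\Order{X}\le N^t$, the theorem follows.

\section{Generation}\label{sec:dixon}

We now pass from independence to the group. We use the trace method of Broder
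and Shamir~\cite{BS}, as applied to tuples in~\cite{FJRST}. That the method
needs only limited independence has been exploited, for instance,
in~\cite{MOP}.

\begin{lemma}\label{lem:dixon}
Let $K'\subseteq K$, and let $\ell\le N/16$ satisfy $\Order{K'}^\ell\ge N^5$.
If the cipher is $(8\ell,1/N)$-ideal on $K'$, then the $E_k$, for $k\in K'$,
generate $\Alt(V)$ with probability at least $1-C\ell^{10}/N$.
\end{lemma}

\begin{proof}
A finite $4$-transitive group is symmetric, alternating, or a Mathieu group
of degree $11$, $12$, $23$ or $24$~\cite[Theorem~4.11]{Cam}. The $E_k$ are
even and $N$ is a power of $2$. So it suffices to show that the number $\omega$
of orbits on the set $\Omega$ of $4$-tuples of distinct messages has mean at
most $1+C\ell^{10}/N$.

Let $M$ be the average of the permutation matrices of the $E_k$ on $\Omega$,
for $k\in K'$. It fixes the characteristic function of each orbit. Hence
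$\omega$ is at most the sum of the squares of the entries of $M^\ell$. This
sum is the average number of fixed points of $uv^{-1}$ on $\Omega$, where $u$
and $v$ range over the positive words of length $\ell$ in the $E_k$. The
terms with $u=v$ contribute at most $N^4/\Order{K'}^\ell\le1/N$.

Suppose $u\ne v$. Removing a common prefix and a common suffix does not
change the number of fixed points. We may thus assume that $uv^{-1}$ is
cyclically reduced. It consists of positive letters followed by negative
ones, so it is not a proper power. Put $L=8\ell$, and fix $x\in\Omega$. The
event $xuv^{-1}=x$ is a disjoint union of events, each prescribing at most
$L$ values of the $E_k$. At the cost of a factor $1+1/N$, we may therefore
take the $E_k$ to be independent and uniform.

Follow the four entries of $x$ along the word, revealing values only as they
are needed. This builds a graph with directed edges labelled by keys, in at
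most $L$ steps. A step that reveals a new edge ends at any given point with
conditional probability at most $1/(N-L)$. Call such a step a
\emph{coincidence} if it ends at an entry of $x$, or at a point already
visited. With $c$ coincidences, the number of edges minus the number of
vertices is $c-4$.

If all four walks close up, every vertex has degree at least $2$, because the
word is cyclically reduced. Thus either $c\ge5$, or $c=4$ and the graph is a
disjoint union of cycles. In the second case each walk goes round its cycle
exactly once, as the word is not a proper power. Its starting point is the
only vertex of the cycle at which both edges point outwards, so the four
cycles are distinct. The last step of each walk then reveals a new edge, and
has to end at a prescribed point. Altogether, the probability of
$xuv^{-1}=x$ is at most
\[
 \frac1{(N-L)^4}+\binom L5\left(\frac{L+4}{N-L}\right)^5
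 \le\frac1{N^4}\left(1+\frac{C\ell^{10}}N\right).
\]
Summing over $x$ completes the proof.
\end{proof}

To prove Theorem~\ref{th:main}, take $K'=\{k,k'\}$ and $\ell=5d$. We may
assume $\ell\le N/16$, since otherwise the asserted probability is negative
for large $C$. Theorem~\ref{th:ideal}, with $t=40d$ and $\epsilon=1/N$,
supplies the hypothesis of the lemma.

For two keys the probability of failure is sharp up to the factor $Cd^{10}$.
Indeed, let $F$ be the number of common fixed points of $E_k$ and $E_{k'}$.
As the cipher is $(4,1/N)$-ideal, the mean of $F-\binom F2$ is at least
$1/N-3/N^2$. So $\Span{E_k,E_{k'}}$ is intransitive with at least this
probability.

\section{Short keys}

Here we prove Theorem~\ref{th:short}. Put $p=(N-t)!/N!$, $\mu=p\Order{K}$ and
$u=4td$. By Theorem~\ref{th:ideal}, the cipher is $(tu,\epsilon)$-ideal with
$\epsilon=(\eta p/4)^u$. Fix $x$ and $y$, and let $S$ be the number of keys
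with $xE_k=y$.

For independent uniform permutations $S$ would be binomial. By the standard
moment bound for such variables (see~\cite{BR}), the mean of $(S-\mu)^u$
would be at most $(Cu\mu)^{u/2}$. This is at most $(\eta\mu/2)^u$, by the
hypothesis on $\Order{K}$. Now $(S-\mu)^u$ expands as a linear combination of
indicators of systems of at most $tu$ equations. The absolute values of the
coefficients add up to at most $(2\Order{K})^u$. So for our cipher the mean
changes by at most $\epsilon(2\Order{K})^u=(\eta\mu/2)^u$.

By Markov's inequality, $\Order{S-\mu}>\eta\mu$ has probability at most
$2^{1-u}=2N^{-4t}$. There are at most $N^{2t}$ pairs $x,y$, and the theorem
follows.

\section{The wide trail case}\label{sec:wide}

In this section we prove Theorem~\ref{th:wide}. Put $q=2^m$. We may assume
that $n$ is large in terms of $m$, as otherwise $1-C/N$ is negative for large
$C$. We call a quantity \emph{small} if it is at most $Ce^{-n/C}$, and write
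$\approx$ between operators whose difference has small norm. The idea is that
messages soon differ in most components. After an S-box layer, their joint
distribution is then carried by characters of low weight, and the linear
branch number leaves only the trivial one.

\subsection*{Choice of the keys}

Let $r_0$ be a number depending only on $m$, to be fixed at the end. The
estimates for consecutive rounds below do not depend on it. Let
\[
 \Lambda=\{\,z\lambda+z':\wt(z),\wt(z')\le n/12\,\}.
\]
Then $\Order{\Lambda}\le(2^nq^{n/12})^2\le N^{1/4}$. Call two keys
\emph{close} if $\kappa_j(k)+\kappa_j(k')\in\Lambda$ for some
$1\le j\le r_0$. By~(c), each key is close to at most
$r_0N^{-3/4}\Order{K}$ keys, itself included. Choosing greedily, we find a
set $K'$ of at least $N^{1/2}$ keys, no two of which are close. By
Lemma~\ref{lem:dixon} with $\ell=10$, it suffices to show that the cipher is
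$(80,1/N)$-ideal on $K'$.

Fix $k_1,\dots,k_t\in K'$, with $2\le t\le80$, and let $X$ be as
in~\eqref{eq:X}. We work in $\ell^2(V^t)$. Since $P$ commutes with $\lambda$
and the $s_j$, the mean~\eqref{eq:mean} is
\[
 s_0M_1\cdots M_r,\qquad\text{where }M_j=A\lambda s_j,\quad A=P\gamma P.
\]
The $M_j$ are doubly stochastic matrices that preserve $X$. We regard them as
the steps of a Markov chain. Let $J$ and $J_X$ be the orthogonal projections
on the multiples of the characteristic functions of $V^t$ and of $X$.

A tuple $x\in V^t$ has a \emph{collision} at $i$ if two of its entries have
the same $V_i$-component. For a uniform tuple this has probability
$p\le\binom{80}2/q<2^{-20}$. Let $Y\subseteq X$ be the set of tuples with a
collision at no more than $n/3$ indices, and let $I_Y$ be multiplication by
its characteristic function. It commutes with $A$. The complement of $Y$ in
$V^t$ has density at most $2^np^{n/3}$, so that $I_YJI_Y\approx J\approx J_X$.

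\subsection*{One S-box layer}

The \emph{weight} of a character $(\psi_1,\dots,\psi_t)$ of $V^t$ is the
number of $i$ such that some $\psi_a$ is nonzero on $V_i$. Let $\Pi$ be the
orthogonal projection on the span of the characters of weight less than
$3n/8$. The operator $\lambda s_j$ permutes the characters up to sign. By the
linear branch number, a nontrivial character and its image cannot both have
weight less than $3n/8$. Hence
\begin{equation}\label{eq:branch}
 \Pi\,\lambda s_j\,\Pi=J.
\end{equation}
We claim that
\begin{equation}\label{eq:low}
 I_YA\approx I_YA\Pi,\qquad AI_Y\approx\Pi AI_Y.
\end{equation}

Write $A=A_1\otimes\dots\otimes A_n$, with $A_i$ acting on $\ell^2(V_i^t)$.
Let $Q$ be the orthogonal projection of this space on the functions that
depend only on which entries are equal. As $t\le q-2$, these are the
functions fixed by $\Alt(V_i)$. The operator $A_i$ commutes with $Q$, and is
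the identity on its range. A vector whose norm is preserved by $A_i$ is fixed
by $T_i$ and by $\gamma_iT_i\gamma_i^{-1}$. By Assumption~\eqref{A:box},
then, $A_i$ has norm less than $1$ on the kernel of $Q$. There are finitely
many S-boxes of size $m$, so this norm is at most $1/u$, for some $1<u\le2$
depending only on $m$.

On $\ell^2(V_i^t)$, let $a_i$ be the orthogonal projection on the functions
of mean zero, and $b_i$ that on the functions supported on collisions. Both
commute with $Q$. On the kernel of $Q$, the operator $u^{-b_i}A_iu^{a_i}$ has
norm at most $1$. On the range of $Q$ it equals
\[
 u^{-b_i}u^{a_i}=1+(u-1)u^{-b_i}(a_i-b_i).
\]
There $1-a_i$ and $1-b_i$ are the projections on two lines, spanned by the
constant function and by the characteristic function of the tuples without
collision. The angle between these lines has sine $\sqrt p$, so $a_i-b_i$ has
norm $\sqrt p$. Therefore
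\[
 \Norm{u^{-b_i}A_iu^{a_i}}\le1+2^{-10}(u-1)\le u^{1/48}.
\]
On $\ell^2(V^t)$, the operator $a=\sum a_i$ multiplies a character by its
weight, and $b=\sum b_i$ counts the indices with a collision. We obtain
\begin{align*}
 \Norm{I_YA(1-\Pi)}
 &\le\Norm{I_Yu^b}\,\Norm{u^{-b}Au^a}\,\Norm{u^{-a}(1-\Pi)}\\
 &\le u^{n/3+n/48-3n/8}=u^{-n/48}.
\end{align*}
The same argument applies to the transpose of $A$, and~\eqref{eq:low}
follows.

\subsection*{From spreading to mixing}

Call $h\ge1$ a \emph{spreading time} if, from every starting point in $X$,
any $h$ consecutive steps among the first $r_0$ end outside $Y$ with small
probability. Consider $h+2$ consecutive steps among the first $r_0$. Let $M$
be the product of the first $h$, restricted to $\ell^2(X)$, and let
$A\lambda s$ and $A\lambda s'$ be the last two.

The squared norm of a nonnegative matrix is at most its largest row sum times
its largest column sum. So $M\approx MI_Y$ and
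$MA\lambda s\approx MA\lambda sI_Y$. Using~\eqref{eq:low}
and~\eqref{eq:branch}, we get
\begin{align*}
 MA\lambda sA
 &\approx M\,I_YA\,\lambda s\,AI_Y
 \approx M\,I_YA\,\Pi\lambda s\Pi\,AI_Y\\
 &=MI_YJI_Y\approx MJ_X=J_X.
\end{align*}
Thus on $\ell^2(X)$ the product of the $h+2$ steps is $\approx J_X$. For two
such products $B,B'$ we have $BB'-J_X=(B-J_X)(B'-J_X)$. As $N=2^{mn}$ and $n$
is large, it follows that
\begin{equation}\label{eq:mix}
 \Norm{M_{j+1}\cdots M_{j+h'}-J_X}\le N^{-81}\quad\text{on }\ell^2(X),
\end{equation}
for some $h'\le Ch$ and all $j$ with $j+h'\le r_0$.

\subsection*{Spreading}

Suppose first that $t=2$, and follow the difference $z$ of the two entries.
In the $j$-th step, $A$ takes $z$ to a random vector $z'$ with the same
support and independent components. By~(a), each nonzero component takes any
given value with probability at most $q^{-1/2}$. The new difference is
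\[
 z''=z'\lambda+\kappa_j(k_1)+\kappa_j(k_2).
\]
The weights of $z$ and $z''$ cannot both be at most $n/12$. If $k_1\ne k_2$
this is because the keys are not close. If $k_1=k_2$, it follows from~(b),
since $z\ne0$.

Suppose $\wt(z)>n/12$. Choose a set $I$ of $\lfloor n/12\rfloor$ indices in
the support of $z$, and condition on the components of $z'$ outside $I$. Let
$I'$ be a set of more than $n/3$ indices. At most one value of $z'$ makes
$z''$ vanish on $I'$. For two such values would differ by a nonzero vector
$v$ with
\[
 \wt(v)+\wt(v\lambda)<n/12+2n/3=3n/4.
\]
Summing over $I'$, we see that $\wt(z'')<2n/3$ has probability at most
\[
 2^nq^{-\lfloor n/12\rfloor/2}\le2^{16-n/3}.
\]
So, whatever the initial difference, the weight exceeds $n/12$ after one
step, and is at least $2n/3$ after two, except with small probability. Thus
$2$ is a spreading time when $t=2$, and~\eqref{eq:mix} holds in this case
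with some $h'=h_2\le C$.

Now let $t\le80$ be arbitrary. Any two entries of the tuple follow the chain
for $t=2$. After $h_2$ steps they are therefore uniformly distributed on the
corresponding set~\eqref{eq:X}, up to a small error in total variation. Put
$l=\lceil n/10^4\rceil$. A uniform pair agrees in at least $l$ components
with probability at most
\[
 \binom nl q^{-l}\le(10^4e/q)^l,
\]
which is small. A tuple outside $Y$ has two entries that agree in at least
$l$ components, because $3\binom{80}2<10^4$. Hence $h_2$ is a spreading time
for every $t\le80$, and~\eqref{eq:mix} holds with some $h'\le C$.

We take $r_0$ to be the largest of these values of $h'$. The later steps
preserve the bound~\eqref{eq:mix}, as they are contractions fixing $J_X$. So
for $r\ge r_0$ and $x,y\in X$, the probability of $xE=y$ is within $N^{-81}$
of $1/\Order{X}$. Since $\Order{X}\le N^{80}$, the cipher is $(80,1/N)$-ideal
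on $K'$. This proves Theorem~\ref{th:wide}.

\end{document}
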